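\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\calL{\mathcal L}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title[Regular sum-integral interpolators]{A short proof of the existence of
regular sum-integral interpolators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyhedra, lattice points, Euler-Maclaurin formula, interpolators,
complement maps, Todd class}

\begin{abstract}
Garoufalidis and Pommersheim, extending work of Berline and Vergne, showed
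that a rigid complement map determines a unique compatible interpolator
between the exponential sums and the exponential integrals of rational
polyhedra, and that this interpolator is additive and regular at the origin.
We give a short proof of their theorem. Additivity follows by looking at a
relation among cones near a general point of a face. Regularity then follows
by setting one variable equal to zero in an identity for simplicial cones.
The argument applies to arbitrary complements, nested or not, so it needs no
genericity hypothesis. The same identity shows, in every dimension, that the
constant term is the Todd coefficient of Pommersheim and Thomas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{What is a sum-integral interpolator?}

The classical Euler-Maclaurin formula says that the sum of a function over
the integers of an interval differs from its integral by two corrections,
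one for each endpoint. For an exponential function and integers $a<b$, it is
the identity
$$
\sum_{x=a}^{b}e^{\xi x}=\int_a^b e^{\xi x}\,dx+B(\xi)e^{\xi a}+B(-\xi)e^{\xi b},
\qquad
B(z)=\frac1{1-e^z}+\frac1z=\frac12-\frac z{12}+\cdots.
$$
The poles at $0$ of the two summands of $B$ cancel. One can therefore expand
in powers of $\xi$ and obtain the formula for all polynomials.

Now let $P$ be a rational polyhedron in a vector space $V$ with a lattice
$\La$. Write $S(P)(\xi)$ for the sum of $e^{\la\xi,x\ra}$ over the lattice
points of $P$, and $I(P)(\xi)$ for its integral over $P$. An
\emph{interpolator} assigns to each cone $K$ a meromorphic function $\mu(K)$
of $\xi$, in such a way that
\begin{equation}\label{eq.inter}
S(P)=\sum_{F}\mu(P_F)\,I(F).
\end{equation}
Here $F$ runs over the faces of $P$, and $P_F$ is the supporting cone of $P$
along $F$. When the functions $\mu(K)$ are regular at $0$, the Taylor
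expansion of \eqref{eq.inter} is a local Euler-Maclaurin formula for
polytopes. Its constant term counts lattice points by a weighted sum of
volumes of faces.

Counting formulas of this kind go back to McMullen \cite{McM}. Morelli
\cite{Mo} found explicit weights that depend on a flag. Pommersheim and
Thomas \cite{PT} obtained weights from any rigid complement map, a notion
due to Thomas \cite{Th} that covers both flags and inner products. Berline
and Vergne \cite{BV1} built a regular interpolator from an inner product; see
also the book \cite{Ba}. Garoufalidis and Pommersheim \cite[Thm.~1]{GP}
extended that construction to all rigid complement maps. Their theorem,
Theorem \ref{thm.1} below, is the subject of this paper.

\subsection{Where does the difficulty lie?}

Equation \eqref{eq.inter} can be solved recursively for $\mu$. The substance
of the theorem is that the solution is \emph{additive} on cones with a fixed
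vertex, and \emph{regular} at the origin. We know of three approaches.

In the original one, additivity \cite[Prop.~15]{BV1} is reduced by an
extension argument for valuations to the case of a cone cut by a hyperplane.
The possible positions of a face relative to the cut are then treated case
by case. Regularity \cite[Prop.~18]{BV1} follows from a unimodular
subdivision and a residue computation. The proof in \cite{GP} refers to these
two propositions for the details.

Guo, Paycha and Zhang \cite{GPZ1,GPZ2}, and Berline and Vergne in the
appendix of \cite{BV2}, describe $\mu$ as the holomorphic part of the
exponential sum with respect to an inner product. Both properties are then
automatic. The work moves into a decomposition theorem for functions with
linear poles, and into the proof of \eqref{eq.inter}.

Fischer and Pommersheim \cite{FP1,FP2} obtain $\mu$ from a normal form for
the Todd series in a ring attached to the complement map, and prove that the
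result is independent of a subdivision. This applies to lattice polytopes.
In \cite{FP1} they also settled \cite[Conj.~1]{GP}, that the constant term of
$\mu$ is the weight of \cite{PT} in every dimension.

\subsection{An informal presentation of the proof}

We keep the recursion of Berline and Vergne, and make three observations.

First, the supporting cone of $K$ at a point $x$ depends linearly on the
characteristic function of $K$. So a relation among cones, viewed from a
general point $x$ of a face of positive dimension, is a relation among cones
in a smaller space. Applying induction there and integrating over $x$ proves
additivity. This replaces the extension argument, the cut and the case
analysis, and it needs no theory of functions with linear poles.

Second, the argument never uses that the complements are nested. A complement
map that is only partly defined, such as the one given by a flag, may
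therefore be completed arbitrarily. After that, cones can be subdivided
without regard to genericity.

Third, for a simplicial cone, unimodular or not, clearing denominators in
\eqref{eq.inter} gives an identity that reproduces itself when a variable is
set to zero. This proves regularity. Read in the ring of \cite{PT}, the same
identity gives the constant term in all dimensions.

The passage from cones to polyhedra by Brion's theorem, and the idea of
cancelling a pole by induction on a quotient space, are taken from
\cite{BV1}. The view of \eqref{eq.inter} as a squarefree expansion of the
Todd series is that of \cite{FP1,FP2}. The linearity of supporting cones is a
standard fact, and a related valuation on cones is studied in
\cite[App.~A]{EMR}.

\section{Polyhedra, exponential sums/integrals and complements}

\subsection{Polyhedra}

Let $\La$ be a lattice of rank $n$ and $V=\La\otimes\BR$. All subspaces and
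polyhedra are rational. (Working in $\La\otimes\BQ$, as in \cite{GP}, makes no
difference, since every cell of a rational hyperplane arrangement contains a
rational point.) A quotient $V/U$ carries the image of $\La$, and its dual is
$U^\perp\subset V^*$. We write $P/U$ for the image of $P$ in $V/U$, and
$\chi(P)$ for the characteristic function of $P$.

A face $F$ has an affine span $\aff F$, parallel to a subspace $\lin F$.
Volume on $\aff F$ is normalized by the lattice $\La\cap\lin F$. A \emph{cone}
is a set $K=v+\Cone(u_1,\dots,u_k)$ with $u_i\in\La$, and the rational point
$v$ is an \emph{apex} of $K$. The apices span the smallest face of $K$, whose
direction is the \emph{lineality space} of $K$. If this space is zero, then
$K$ is \emph{pointed} and $v$ is its \emph{vertex}. Thus a cone with a vertex
is always pointed.

The \emph{supporting cone} $P_F$ of a polyhedron $P$ along a face $F$ is
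given by
\begin{equation}\label{eq.limit}
\chi(P_F)(y)=\lim_{\epsilon\downarrow0}\chi(P)\bigl(x+\epsilon(y-x)\bigr),
\end{equation}
for any $x$ in the relative interior of $F$. If instead $x\notin P$, the limit
is zero. The smallest face of $P_F$ is $\aff F$. For a cone $K$ we have
$K_F=K+\lin F$.

\subsection{Exponential sums and integrals}

If $P$ contains no line, then
$$
S(P)(\xi)=\sum_{x\in P\cap\La}e^{\la\xi,x\ra},\qquad
I(P)(\xi)=\int_Pe^{\la\xi,x\ra}\,dx
$$
converge on an open subset of $V^*\otimes\BC$ and continue to meromorphic
functions. If $P$ contains a line, one sets $S(P)=I(P)=0$. We use the
following classical facts; see \cite{La,Br}, or the summary in
\cite[Sec.~3]{BV1}.

\begin{itemize}
\item[(A1)] (Lawrence) If $\sum r_i\chi(P_i)=0$, then $\sum r_iS(P_i)=0$. If
moreover the $P_i$ lie in an affine subspace $A$, then $\sum r_iI(P_i)=0$,
where the sum is restricted to the $P_i$ that span $A$.
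\item[(A2)] (Brion) $S(P)=\sum_vS(P_v)$ and $I(P)=\sum_vI(P_v)$, where $v$
runs over the vertices of $P$.
\item[(A3)] Let $K=v+\Cone(u_1,\dots,u_k)$ be simplicial, that is, let the
$u_i\in\La$ be linearly independent. Put $\Box=\sum_i[0,1)u_i$ and
$D_i=-\la\xi,u_i\ra$. Then
$$
S(K)=\frac{\sum_{a\in(v+\Box)\cap\La}e^{\la\xi,a\ra}}{\prod_i(1-e^{-D_i})},
\qquad
I(K)=\frac{\vol(\Box)\,e^{\la\xi,v\ra}}{\prod_iD_i}.
$$
\end{itemize}

For the statement about $I$ in (A1), it is enough that the relation hold
outside finitely many hyperplanes $H$ of $A$. Indeed, multiplying it by
$\prod_H(1-\chi(H))$ makes it exact and adds only polyhedra of lower
dimension. The $r_i$ may also be meromorphic functions of $\xi$, as one sees
by expanding them in a basis of their linear span.

\subsection{Rigid complement maps and compatible interpolators}

We recall the definitions of \cite{GP}.

\begin{definition}
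A \emph{rigid complement map} $\Psi$ assigns to each member $X$ of some
collection $\calL^\Psi$ of subspaces of $V^*$ a complementary subspace
$\Psi(X)$, subject to the nesting condition that $X\subset X'$ implies
$\Psi(X')\subset\Psi(X)$.
\end{definition}

An inner product gives such a map by orthogonal complements. A complete flag
$L_0\subset\dots\subset L_n=V^*$ gives the map $\Psi(X)=L_{n-\dim X}$, defined
whenever this is a complement of $X$.

A subspace $U\subset V$ is \emph{generic} if $U^\perp\in\calL^\Psi$. In that
case $\pi_U:V^*\to U^\perp$ denotes the projection with kernel
$\Psi(U^\perp)$. A polyhedron in $V$ is \emph{generic} if $\lin F$ is generic
for each of its faces $F$. A polyhedron in $V/U$ is generic if its preimage
in $V$ is; this is genericity for the induced complement map
$X\mapsto\Psi(X)\cap U^\perp$.

\begin{definition}\label{def.comp}
A \emph{$\Psi$-compatible interpolator} assigns to each generic cone $K$ in
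$V$ a meromorphic function $\mu(K)$ on $V^*\otimes\BC$, with the following
properties.
\begin{itemize}
\item[(a)] Equation \eqref{eq.inter} holds for all generic polyhedra in $V$.
\item[(b)] Let $U$ be generic. For generic cones $K=K+U$, the restrictions
$\bar\mu(K/U)=\mu(K)|_{U^\perp}$ are defined, and $\bar\mu$ satisfies
\eqref{eq.inter} for all generic polyhedra in $V/U$.
\item[(c)] For $U$ and $K$ as in (b), $\mu(K)=\bar\mu(K/U)\circ\pi_U$.
\end{itemize}
\end{definition}

\begin{remark}
This definition is worded in \cite{GP} for polytopes, but it is applied there
to cones as well, and uniqueness requires this. On a line, adding
$e^{-\xi a}$ to each $\mu([a,\infty))$ and subtracting $e^{-\xi b}$ from each
$\mu((-\infty,b])$ would not affect \eqref{eq.inter} for any polytope.
\end{remark}

\subsection{Systems of projections}

\begin{definition}
A \emph{system of projections} on $V$ is a choice of a linear projection
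$\pi_U$ of $V^*$ onto $U^\perp$ for every subspace $U\subset V$. No relation
among the $\pi_U$ is assumed.
\end{definition}

A quotient $V/U$ inherits the system $\pi_{U'/U}=\pi_{U'}|_{U^\perp}$, where
$U'\supset U$. Given a system of projections, define $\mu(K)$ for all cones
$K$ by induction on $\dim V$:
\begin{align}
\mu(K)&=\mu(K/U)\circ\pi_U
&&\text{if $K$ has lineality space $U\neq0$,}\label{eq.rec1}\\
\mu(K)&=e^{-\la\xi,v\ra}\Bigl(S(K)-\sum_{\dim F>0}\mu(K_F)I(F)\Bigr)
&&\text{if $K$ has vertex $v$.}\label{eq.rec2}
\end{align}
The functions $\mu(K_F)$ in \eqref{eq.rec2} are given by \eqref{eq.rec1}. For
$V=0$ we get $\mu(\{0\})=1$. If $U$ is any subspace of the lineality space
$U'$ of $K$, then
\begin{equation}\label{eq.restrict}
\mu(K)|_{U^\perp}=\mu(K/U),
\end{equation}
because both sides equal $\mu(K/U')\circ\pi_{U'}|_{U^\perp}$. The restriction
makes sense since $\pi_{U'}$ maps $U^\perp$ onto $(U')^\perp$.

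\section{Statement of the results}

The following is \cite[Thm.~1]{GP}, except that property (5) is stated there
for $n\le2$ only. We write $K^\vee\subset V^*$ for the dual of a cone $K$ with
apex $0$.

\begin{theorem}\label{thm.1}
Let $\Psi$ be a rigid complement map on $V^*$.

{\rm(a)} There is exactly one $\Psi$-compatible interpolator $\mu^\Psi$.

{\rm(b)} On generic cones it has the following properties.
\begin{itemize}
\item[(1)] {\rm(Additivity)} If the cones $K_i$ have a common vertex and
$\sum r_i\chi(K_i)=0$, then $\sum r_i\mu^\Psi(K_i)=0$.
\item[(2)] {\rm(Lattice invariance)} $\mu^\Psi(a+K)=\mu^\Psi(K)$ for $a\in\La$.
\item[(3)] {\rm(Equivariance)} $\mu^{g\Psi}(gK)(g^*\xi)=\mu^\Psi(K)(\xi)$ for
every automorphism $g$ of $\La$, with inverse transpose $g^*$.
\item[(4)] {\rm(Regularity)} $\mu^\Psi(K)$ is regular at $0$.
\item[(5)] {\rm(Constant term)} Let $K$ have dimension $n$ and vertex $0$. Then
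$\mu^\Psi(K)(0)$ is the Todd coefficient of $K^\vee$ from \cite[Cor.~1]{PT},
whenever that coefficient is defined. If $\Psi$ comes from a flag, then
$\mu^\Psi(K)(0)$ is the value at that flag of Morelli's rational function for
$K^\vee$.
\item[(6)] {\rm(Inner product)} If $\Psi$ comes from an inner product and $K$
has lineality space $U$, then $\mu^\Psi(K)$ is the function attached to $K/U$
in \cite{BV1}.
\end{itemize}
\end{theorem}

We deduce it from a statement that involves neither nesting nor genericity.

\begin{theorem}\label{thm.2}
For any system of projections, the map $\mu$ defined by \eqref{eq.rec1} and
\eqref{eq.rec2} has the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{eq.inter} holds for every polyhedron.
\item[(ii)] If the cones $K_i$ have a common apex and $\sum r_i\chi(K_i)=0$,
then $\sum r_i\mu(K_i)=0$, where the last sum is restricted to the pointed
$K_i$.
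\item[(iii)] Every $\mu(K)$ is regular at $0$.
\end{itemize}
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm.2}}

We use induction on $\dim V$, the case $V=0$ being trivial.

\medskip\noindent
\emph{Proof of} (i). For a pointed cone, \eqref{eq.inter} is the definition
\eqref{eq.rec2}. If $v$ is a vertex of a polyhedron $P$, the faces of $P_v$
are the cones $F_v$ with $F\ni v$, and the supporting cone of $P_v$ along
$F_v$ is $P_F$. So (A2) gives
$$
S(P)=\sum_vS(P_v)=\sum_v\sum_{F\ni v}\mu(P_F)I(F_v)=\sum_F\mu(P_F)I(F).
$$

\medskip\noindent
\emph{Proof of} (ii). Let $v$ be the common apex. Expand each term of
$\sum r_iS(K_i)=0$ by \eqref{eq.inter}, and group the faces according to their
affine span $A$. This gives
$$
\sum_AT_A=0,\qquad T_A=\sum_i r_i\,\mu\bigl((K_i)_{F_i}\bigr)\,I(F_i),
$$
where $F_i$ is the face of $K_i$ that spans $A$, and $i$ is omitted if there is
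no such face. The term $T_{\{v\}}$ is $e^{\la\xi,v\ra}$ times the sum in (ii).
So it suffices to show that $T_A=0$ when $A=v+U$ with $U\ne0$.

Call $x\in A$ \emph{general} if every face $G$ of any $K_i$ that contains $x$
satisfies $\aff G\supset A$. The other points lie in finitely many hyperplanes
of $A$. Taking the limit \eqref{eq.limit} at a general $x$ in the given
relation, we get
$$
\sum_{i:\,x\in K_i}r_i\,\chi\bigl((K_i)_{G_i}\bigr)=0,
$$
where $G_i$ is the smallest face of $K_i$ containing $x$. Since
$\aff G_i\supset A$, this descends to a relation among the cones
$(K_i)_{G_i}/U$, which have the common apex $A/U$. Such a cone is pointed
exactly when $\aff G_i=A$, that is, when $F_i$ exists and contains $x$; and then
$G_i=F_i$. The induction hypothesis for $V/U$, together with \eqref{eq.rec1},
now gives
$$
\sum_i r_i\,\mu\bigl((K_i)_{F_i}\bigr)\,\chi(F_i)(x)=0
\qquad\text{for all general }x\in A.
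$$
By (A1) and the comment on it, we may replace $\chi(F_i)(x)$ by $I(F_i)$. Hence
$T_A=0$.

\medskip\noindent
\emph{Proof of} (iii). If $K$ is not pointed, then $\mu(K)$ is regular by
\eqref{eq.rec1} and induction. If $K$ is pointed, triangulate it. By
inclusion-exclusion and (ii), we may assume that $K=v+\Cone(u_1,\dots,u_k)$ is
simplicial. For $J\subset\{1,\dots,k\}$, let $\Box_J=\sum_{j\in J}[0,1)u_j$,
and let $K_J=K+\sum_{j\in J}\BR u_j$ be the supporting cone along the
corresponding face. Multiply \eqref{eq.inter} by
$e^{-\la\xi,v\ra}D_1\cdots D_k$. By (A3), the result is
\begin{equation}\label{eq.key}
\Bigl(\sum_{a\in(v+\Box)\cap\La}e^{\la\xi,a-v\ra}\Bigr)
\prod_{i=1}^k\frac{D_i}{1-e^{-D_i}}
=\sum_J\vol(\Box_J)\,\mu(K_J)\prod_{i\notin J}D_i .
\end{equation}
This identity holds for any lattice generators $u_i$ of the edges; for $K$
itself we take them primitive. The left side and the terms with
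$J\ne\emptyset$ are regular at $0$. Hence so is the remaining term
$h=D_1\cdots D_k\,\mu(K)$.

Restrict \eqref{eq.key} to the hyperplane $D_1=0$, which is the dual of
$V/\BR u_1$. For $1\in J$, the fibers of $v+\Box_J$ over its image in
$V/\BR u_1$ are translates of $[0,1)u_1$. Since $u_1$ is primitive, each fiber
has length one, and a fiber over a lattice point contains exactly one lattice
point. So the projection preserves $\vol(\Box_J)$, and it is a bijection
between the lattice points of $v+\Box$ and those of its image. By
\eqref{eq.restrict}, the left side of \eqref{eq.key} and the terms with
$1\in J$ therefore become the two sides of \eqref{eq.key} for the cone
$K/\BR u_1$, and they cancel. The terms with $1\notin J\ne\emptyset$ vanish,
being regular multiples of $D_1$.

Thus $h$ vanishes on $D_1=0$, and likewise on each hyperplane $D_i=0$. The
$D_i$ are part of a system of linear coordinates, so the power series $h$ is
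divisible by $D_1\cdots D_k$. That is, $\mu(K)$ is regular at $0$. \qed

\subsection{Proof of Theorem \ref{thm.1}}

The map $\Psi$ supplies $\pi_U$ for generic $U$. Choose the other $\pi_U$
arbitrarily, and let $\mu^\Psi$ be the restriction of the resulting $\mu$ to
generic cones. Conditions (a) and (b) of Definition \ref{def.comp} follow from
\eqref{eq.restrict} and Theorem \ref{thm.2}(i), applied to $V$ and to $V/U$.
For (c), let $U'\supset U$ be the lineality space of $K$. It is generic, being
the direction of a face. The nesting condition gives
$\ker\pi_U\subset\ker\pi_{U'}$, so $\pi_{U'}\pi_U=\pi_{U'}$ and
$\mu(K)\circ\pi_U=\mu(K)$. This proves existence.

For uniqueness, take any compatible interpolator and a generic cone $K$ with
lineality space $U$. Apply (b) to the pointed cone $K/U$ and solve for the term
at its vertex. This expresses $\bar\mu(K/U)$ through values on generic cones
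$K_F$ with larger lineality space, and (c) then gives $\mu(K)$. Descending
induction on $\dim U$ proves uniqueness. In particular, $\mu^\Psi$ does not
depend on the arbitrary choices.

Properties (1) and (4) are contained in Theorem \ref{thm.2}(ii) and (iii).
Property (2) follows by induction from \eqref{eq.rec1} and \eqref{eq.rec2},
since translation by $a\in\La$ multiplies $S$ and $I$ by $e^{\la\xi,a\ra}$ and
induces a lattice translation of every quotient. Property (3) follows from
uniqueness, since $g$ carries a $\Psi$-compatible interpolator to a
$g\Psi$-compatible one. When the $\pi_U$ are orthogonal projections,
\eqref{eq.rec1} and \eqref{eq.rec2} are the definition of Berline and Vergne
\cite[Prop.~12]{BV1}, which gives (6). Property (5) is proved in the next
section. \qed

\section{Constant terms and examples}

\subsection{Comparison with the coefficients of Pommersheim and Thomas}

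We recall their definition \cite[Secs.~2--3]{PT}. Suppose first that
$K=\Cone(u_1,\dots,u_n)$ is generic and that the $u_i$ form a basis of $\La$,
so that $K^\vee$ is nonsingular. The map $\Psi$ makes the torus-invariant cycles
on the affine toric variety of $K^\vee$ into a graded ring $Z$, which we take
with complex coefficients. It is a quotient of $\BC[[D_1,\dots,D_n]]$, and the
squarefree monomials form a basis. Identify $D_i$ with $-\la\xi,u_i\ra$ as
before, and let $U_J$ be the span of the $u_j$ with $j\in J$. By the definition
of the product in $Z$,
\begin{equation}\label{eq.ring}
\ell\cdot\prod_{i\notin J}D_i=0
\qquad\text{for every linear form $\ell(\xi)$ that vanishes on }\Psi(U_J^\perp).
\end{equation}
The \emph{Todd coefficient} of $K^\vee$ is the coefficient of $D_1\cdots D_n$ in
the element $\prod_iD_i/(1-e^{-D_i})$ of $Z$. For a singular $K^\vee$, one
subdivides it into nonsingular cones whose spans lie in $\calL^\Psi$, and adds
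the coefficients of the $n$-dimensional pieces $\sigma_j$.

\begin{proof}[Proof of Theorem \ref{thm.1}, first statement of (5)]
In the nonsingular case, the first factor on the left of \eqref{eq.key} and all
the volumes on the right equal $1$. The function $\mu(K_J)$ factors through
$\pi_{U_J}$, so it is a power series in the linear forms $\ell$ of
\eqref{eq.ring}. The image of \eqref{eq.key} in $Z$ is therefore
$$
\prod_{i=1}^n\frac{D_i}{1-e^{-D_i}}=\sum_J\mu(K_J)(0)\prod_{i\notin J}D_i,
$$
and the coefficient of $D_1\cdots D_n$ is $\mu(K)(0)$.

In general, $\chi(K^\vee)-\sum_j\chi(\sigma_j)$ is a combination of
characteristic functions of cones of lower dimension. Passing to dual cones
preserves linear relations among characteristic functions
\cite[Thm.~5.3]{Ba}, and the dual of a cone of lower dimension contains a line.
Theorem \ref{thm.2}(ii) gives $\mu(K)=\sum_j\mu(\sigma_j^\vee)$, and the claim
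follows.
\end{proof}

\subsection{Comparison with Morelli's coefficients}

Morelli attaches to the $n$-dimensional cone $K^\vee$ a rational function on
the space of lines in $V^*$. If a flag $L$ is generic for a nonsingular
subdivision of $K^\vee$, the value of this function at $L_1$ is the Todd
coefficient above \cite[Cor.~2]{PT}. This proves the second statement of (5)
for a dense set of flags. It remains to reach every flag for which $K$ itself is
generic.

\begin{proof}[Proof of Theorem \ref{thm.1}, second statement of (5)]
Let $d$ span $L_1$. Since $K$ is generic, $d$ annihilates no edge of $K$.
Triangulating $K$ without new edges and using (A1) and (A3), we see that
\eqref{eq.inter} can be restricted to the line $\xi=td$, and that
$I(F)(td)=t^{-\dim F}I(F)(d)$. If $\dim F>0$, then $\mu(K_F)(td)$ is independent
of $t$, because $d\in L_{\dim F}=\ker\pi_{\lin F}$. These faces thus contribute
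only negative powers of $t$, and
\begin{equation}\label{eq.flag}
\mu^\Psi(K)(0)=\text{the coefficient of $t^0$ in the Laurent series of }S(K)(td).
\end{equation}
By (A3), the right side is a rational function of $d$, regular wherever $d$
annihilates no edge of $K$. It agrees with Morelli's function on a dense set,
so the two are equal.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex.1}
Let $\La=\BZ^2$ and let $K$ be the first quadrant. Let the projections attached
to its two edges have kernels spanned by $(1,\alpha)$ and $(\beta,1)$. Then
\eqref{eq.rec2} gives
$$
\mu(K)(\xi)=B(\xi_1)B(\xi_2)
+\frac{B(\xi_2-\alpha\xi_1)-B(\xi_2)}{\xi_1}
+\frac{B(\xi_1-\beta\xi_2)-B(\xi_1)}{\xi_2}.
$$
This is regular at $0$ for all $\alpha$ and $\beta$, with constant term
$\frac14+\frac1{12}(\alpha+\beta)$. The standard inner product corresponds to
$\alpha=\beta=0$, and flags correspond to $\alpha\beta=1$.
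\end{example}

\begin{example}
Subdividing a generic cone may produce cones that are not generic. Let
$K=\Cone((1,0),(1,2))$, and take the flag with $d=(1,-1)$. Then $K$ is generic,
but every unimodular subdivision of $K$ contains the ray through $(1,1)$, which
$d$ annihilates. Attach to the span of this ray the projection whose kernel is
spanned by $(p,1-p)$, for any $p$. By Example \ref{ex.1}, the two halves of $K$
have constant terms $\frac14+\frac p{12}$ and $\frac14+\frac{2-p}{12}$, and the
ray has constant term $B(0)=\frac12$. So Theorem \ref{thm.2}(ii) gives
$$
\mu^\Psi(K)(0)=\Bigl(\frac14+\frac p{12}\Bigr)
+\Bigl(\frac14+\frac{2-p}{12}\Bigr)-\frac12=\frac16,
$$
and the arbitrary choice drops out. This agrees with \eqref{eq.flag}, since
$$
S(K)(td)=\frac{2}{(1-e^{t})(1-e^{-t})}=-\frac2{t^2}+\frac16+\cdots.
$$
\end{example}

\end{document}
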